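\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\Po}{\mathrm{Po}}

\title{A short proof that cores of random graphs have $k$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pra{\l}at, Verstra\"ete and Wormald proved that, for large $k$, the $(k+2)$-core of $\G(n,p)$ above its threshold asymptotically almost surely has a $k$-factor or is $k$-factor-critical. We give a short proof based on Tutte's theorem, two union bounds and Harris's inequality. The only known property of the core that it needs is the number of vertices. The same proof covers the $(k+1)$-core, first treated by Chan and Molloy, and requires no upper bound on $p$.
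\end{abstract}

\section{Introduction}

This paper is about spanning regular subgraphs in the cores of a random graph. By the {\sl $r$-core} of a graph we mean the union of all its subgraphs of minimum degree at least $r$. This is an induced subgraph, possibly empty. Let $\Po(x)$ be a Poisson random variable with mean $x$, and for $r\ge3$ put
\begin{equation}\label{cr}
\pi_r(x)=\pr\big(\Po(x)\ge r-1\big),\qquad c_r=\min_{x>0}\frac{x}{\pi_r(x)}.
\end{equation}
Pittel, Spencer and Wormald~\cite{PSW} showed that a nonempty $r$-core appears in the binomial random graph $\G(n,p)$ at $p=c_r/n$, and they determined its size. A simpler proof was later found by Janson and Luczak~\cite{JL}.

An event holds a.a.s.\ if its probability is $1-o(1)$ as $n\to\infty$. A {\sl $k$-factor} is a $k$-regular spanning subgraph, and $G$ is {\sl $k$-factor-critical} if $G-v$ has a $k$-factor for every vertex $v$. Bollob\'as, Kim and Verstra\"ete~\cite{BKV} found $k$-regular subgraphs in $\G(n,p)$ once $np$ exceeds about $4k$. Pra{\l}at, Verstra\"ete and Wormald~\cite{PVW} lowered this to $c_{k+2}$ for large $k$, by showing that the $(k+2)$-core a.a.s.\ has a $k$-factor or is $k$-factor-critical. Their proof checks Tutte's condition in four cases. It relies on the edge expansion, the connectivity and the degree distribution of the core, and on an asymptotic expansion of $c_k$. Chan and Molloy~\cite{CM} replaced $k+2$ by $k+1$, again by deducing Tutte's condition from a list of typical properties of the core. Anastos~\cite{A} extended their result to all $k\ge2$ by analysing a randomised matching algorithm. For large $k$, Mitsche, Molloy and Pra{\l}at~\cite{MMP} showed that $k$-regular subgraphs already appear when $np$ is exponentially close to $c_k$.

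Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Fix integers $r>k\ge k_0$, and let $p=p(n)$ satisfy $\liminf np>c_r$. Then a.a.s.\ the $r$-core $K$ of $\G(n,p)$ is nonempty, has a $k$-factor if $k|V(K)|$ is even, and is $k$-factor-critical if $k|V(K)|$ is odd.
\end{theorem}

The case $r=k+2$ is the main theorem of~\cite{PVW}, and the case $r=k+1$ is the result of~\cite{CM} for $\G(n,p)$ above the threshold. Our $k_0$ is very large, so we do not recover the small values of $k$ covered in~\cite{A}.

Theorem~\ref{main} is proved in Section~\ref{sec:main}. As in~\cite{PVW,CM}, we rule out obstructions to Tutte's condition according to their size, using a first moment count for the small ones. Two observations shorten the argument. First, the components in Tutte's condition can be replaced by a single set, the union of the smaller half of them. One inequality then excludes all small obstructions, and no connectivity or expansion is needed. Second, an obstruction survives the deletion of edges, while the core, given its vertex set, is a binomial random graph conditioned on an increasing event. Large obstructions can therefore be excluded in an ordinary binomial random graph, by one application of Chernoff's inequality.

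What we need to know about the core is that it has enough vertices.

\begin{lemma}\label{size}
For every $C\ge1$ there is an $r_0$ such that, for fixed $r\ge r_0$ and $\liminf np>c_r$, the number $N=|V(K)|-1$, where $K$ is the $r$-core of $\G(n,p)$, a.a.s.\ satisfies
\begin{equation}\label{big}
N\ge n/2\qquad\text{and}\qquad pN\ge r+C\sqrt r .
\end{equation}
\end{lemma}

We derive Lemma~\ref{size} from the theorem of Pittel, Spencer and Wormald in Section~\ref{sec:size}.

Throughout, $d_H(v)$ is the degree of $v$ in a graph $H$. For disjoint vertex sets $A$ and $B$, we write $\lambda(A)$ for the number of edges inside $A$ and $\lambda(A,B)$ for the number of edges between $A$ and $B$.

\section{Factors and Barriers}

For disjoint sets $S,T\subseteq V(H)$, let $q(S,T)$ be the number of components $Q$ of $H-S-T$ for which $k|V(Q)|+\lambda(V(Q),T)$ is odd, and let
\[
\delta(S,T)=k|S|-k|T|+\sum_{v\in T}d_{H-S}(v)-q(S,T).
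\]

\begin{theorem}[Tutte~\cite{T}]\label{tutte}
A graph $H$ has a $k$-factor if and only if $\delta(S,T)\ge0$ for all disjoint $S,T\subseteq V(H)$.
\end{theorem}

We call a partition $(S,T,X,Y)$ of $V(H)$, with empty parts allowed, a {\sl barrier} if
\begin{equation}\label{barrier}
|X|\le|Y|,\qquad \lambda(X,Y)=0,\qquad \sum_{v\in T}d_{H-S}(v)<k|T|-k|S|+2|X|.
\end{equation}
Its {\sl size} is $|S|+|T|+|X|$, which is positive by the last inequality. Note that a barrier remains a barrier when edges of $H$ are deleted.

\begin{lemma}\label{factor}
If $k|V(H)|$ is even and $H$ has no barrier, then $H$ has a $k$-factor.
\end{lemma}

\begin{proof}
Suppose that $H$ has no $k$-factor. By Theorem~\ref{tutte}, choose $S,T$ with $\delta(S,T)<0$, and let $R=V(H)\setminus(S\cup T)$. Modulo $2$ we have $q(S,T)\equiv k|R|+\lambda(R,T)$ and $\sum_{v\in T}d_{H-S}(v)\equiv\lambda(R,T)$. Thus $\delta(S,T)\equiv k|V(H)|\equiv0$, and so $\delta(S,T)\le-2$.

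Let $H[R]$ have $\omega$ components. Let $X$ be the set of vertices in the $\lfloor\omega/2\rfloor$ smallest of them, and let $Y=R\setminus X$. Then $|X|\le|Y|$, $\lambda(X,Y)=0$ and $q(S,T)\le\omega\le2|X|+1$. Together with $\delta(S,T)\le-2$, this gives~\eqref{barrier}.
\end{proof}

\section{Structure of the $r$-core}

In this section and the next we assume that $k\ge4\cdot10^6$ and $np\ge k$, and we put
\[
a=\frac{1000\,np}{k}\ge1000,\qquad \eta=\frac{1000}{\sqrt k}\le\frac12 .
\]
The dividing line between small and large barriers will be $n/a^4$. The first lemma says that small sets are sparse. It concerns the whole random graph, so it applies in particular inside the core.

\begin{lemma}\label{sparse}
In $\G(n,p)$, a.a.s.\ all disjoint sets $A,B$ with $A\ne\emptyset$ and $|A|+|B|\le2n/a^4$ satisfy
\[
\lambda(A)+\lambda(A,B)<k|A|/6+|B|.
\]
\end{lemma}

\begin{proof}
Take a counterexample with $B$ minimal, and put $z=|A|+|B|$ and $\ell=\lambda(A)+\lambda(A,B)$. Every vertex of $B$ has at least two neighbours in $A$, since otherwise we could discard it. Hence $\ell\ge2|B|$. Also $\ell\ge k|A|/6\ge6|A|$, so $z\le\ell/6+\ell/2$. It follows that
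\[
\ell\ge m:=\big\lceil\max\{k|A|/6,\;3z/2\}\big\rceil .
\]
Put $u=z/n$. Since $au^{1/4}\le2^{1/4}$, we have $6ezp/k=6eau/1000\le u^{3/4}/10$. For given $A$ and $B$, the probability that $\ell\ge m$ is therefore at most
\[
\binom{|A|z}{m}p^m\le\Big(\frac{e|A|zp}{m}\Big)^m\le\Big(\frac{6ezp}{k}\Big)^m\le\Big(\frac{u^{3/4}}{10}\Big)^{3z/2}.
\]
There are at most $\binom nz2^z\le(2e/u)^z$ pairs $(A,B)$ for each $z$. As $2e/10^{3/2}<1/2$, a counterexample exists with probability at most
\[
\sum_{z=1}^n2^{-z}(z/n)^{z/8}\le n^{-1/8}\sum_{z\ge1}2^{-z}z^{1/8}=o(1).\qedhere
\]
\end{proof}

The next lemma excludes large barriers from a binomial random graph with about as many vertices as the core. We use Chernoff's inequality in the following form (see~\cite[Section~2.1]{JLR}). If $\xi$ is a sum of independent random variables with values in $[0,1]$, and $\ex\xi\le m$, then $\pr(\xi\le\ex\xi-h)\le e^{-h^2/(2m)}$ for $h>0$.

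\begin{lemma}\label{large}
If $n/2\le N\le n$ and $(1-\eta)pN\ge k$, then $H=\G(N,p)$ has a barrier of size more than $n/a^4$ with probability at most $n\exp(-n^{1/4})$.
\end{lemma}

\begin{proof}
Fix a partition $(S,T,X,Y)$ with parts of sizes $s,t,x,y$, where $z=s+t+x>n/a^4$. By~\eqref{barrier}, it can be a barrier only if $x\le y$ and $s\le t+x$, so assume both. Define
\[
D=\sum_{v\in T}d_{H-S}(v)+\lambda(X,Y),\qquad M=p\big(t(N-s)+xy\big),
\]
so that $\ex D=M-pt$. Since $N-s=t+x+y$,
\[
2\big(t(N-s)+xy\big)-(t+x)(N-s)=t(t+y)+x(y-x)\ge0 .
\]
Moreover, $s\le t+x$ gives $t+x\ge z/2$ and $N-s\ge N/2$. Hence
\[
M\ge pNz/8,\qquad\text{and in particular}\qquad \eta M\ge\eta kz/8\ge4z .
\]
If the partition is a barrier, then
\[
D<k(t-s)+2x\le\frac kN\,t(N-s)+2x\le(1-\eta)M+2x,
\]
and so $\ex D-D>\eta M-t-2x\ge\eta M-2z\ge\eta M/2$. Each edge contributes at most $2$ to $D$. By Chernoff's inequality with $\xi=D/2$, $m=M/2$ and $h=\eta M/4$, the partition is a barrier with probability at most
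\[
\exp(-\eta^2M/16)\le\exp(-\eta^2pnz/256)\le e^{-2az}.
\]
For each $z>n/a^4$ there are at most $\binom Nz3^z\le(3ea^4)^z\le e^{az}$ partitions. Finally, $az\ge az^{1/4}>n^{1/4}$, and the lemma follows by summing $e^{-az}$ over at most $n$ values of $z$.
\end{proof}

Our last lemma transfers this bound to the core. A graph property is {\sl decreasing} if it is preserved by deleting edges, and {\sl increasing} if it is preserved by adding edges. Harris's inequality~\cite{H} states that, in a binomial random graph, conditioning on an increasing property cannot raise the probability of a decreasing one. The description of the conditioned core in the proof below is standard; compare Krivelevich, Lubetzky and Sudakov~\cite{KLS}.

\begin{lemma}\label{harris}
Let $K$ be the $r$-core of $G=\G(n,p)$, let $U$ be a nonempty set with $\pr(V(K)=U)>0$, and let $\mathcal D$ be a decreasing property. Then
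\[
\pr\big(K\in\mathcal D\mid V(K)=U\big)\le\pr\big(G[U]\in\mathcal D\big).
\]
\end{lemma}

\begin{proof}
We have $V(K)=U$ if and only if
\begin{itemize}
\item[(i)] $G[U]$ has minimum degree at least $r$, and
\item[(ii)] there is no nonempty set $U'$, disjoint from $U$, in which every vertex has at least $r$ neighbours in $U\cup U'$.
\end{itemize}
Event (ii) does not depend on the edges inside $U$. So, given $V(K)=U$, the graph $K$ is distributed as $G[U]$ conditioned on the increasing property (i). Now apply Harris's inequality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Take $r_0$ from Lemma~\ref{size} with $C=2000$, and let $k_0=\max\{r_0,4\cdot10^6\}$. Then~\eqref{big} holds a.a.s. In particular, $K$ is a.a.s.\ nonempty, and $np\ge k$ for large $n$.

We show that a.a.s.\ none of the graphs $H=K-W$, with $W\subseteq V(K)$ and $|W|\le1$, has a barrier. The theorem then follows from Lemma~\ref{factor}, applied to $K$ when $k|V(K)|$ is even and to every $K-v$ when $k|V(K)|$ is odd.

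\medskip
\noindent{\bf Case 1\ } {\it Barriers of size at most $n/a^4$.}
\medskip

Suppose that $(S,T,X,Y)$ is such a barrier in $H=K-W$, and let $A=W\cup S\cup X$. Every vertex has degree at least $k+1$ in $K$, so~\eqref{barrier} gives
\[
\lambda(W\cup S,T)\ge\sum_{v\in T}\big(k+1-d_{H-S}(v)\big)>|T|+k|S|-2|X|.
\]
At least $(k+1)|X|/2$ further edges of $K$ meet $X$, and they all lie inside $A\cup T$ because $\lambda(X,Y)=0$. Adding the two counts,
\begin{equation}\label{dense}
\lambda(A)+\lambda(A,T)>|T|+\frac k3\big(|S|+|X|\big).
\end{equation}
If $S\cup X$ were empty, then $|A|\le1$ and the left side would be at most $|T|$. Hence $1\le|A|\le2(|S|+|X|)$, and the right side of~\eqref{dense} is at least $|T|+k|A|/6$. Also $|A|+|T|$ is at most twice the size of the barrier. Thus $(A,T)$ violates the conclusion of Lemma~\ref{sparse}, and so a.a.s.\ this case does not occur.

\medskip
\noindent{\bf Case 2\ } {\it Barriers of size more than $n/a^4$.}
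\medskip

Condition on $V(K)=U$, where $U$ is any possible vertex set for which~\eqref{big} holds. For $W\subseteq U$ with $|W|\le1$, the number $N'=|U\setminus W|$ satisfies $N'\ge n/2$ and
\[
(1-\eta)pN'\ge(1-\eta)(1+2\eta)k\ge k .
\]
Having such a barrier in $K-W$ is a decreasing property of $K$. By Lemmas~\ref{large} and~\ref{harris}, its conditional probability is at most $n\exp(-n^{1/4})$. There are at most $n+1$ choices of $W$, and the bound is uniform in $U$. So a.a.s.\ this case does not occur either. \qed

\section{Proof of Lemma~\ref{size}}\label{sec:size}

We use the theorem of Pittel, Spencer and Wormald~\cite{PSW}, as stated in~\cite{JL}. For fixed $r\ge3$ and $c>c_r$, the proportion of vertices of $\G(n,c/n)$ that lie in the $r$-core tends in probability to $\pr(\Po(\mu)\ge r)$, where $\mu$ is the largest solution of $\mu/\pi_r(\mu)=c$.

Let $\mu_r$ attain the minimum in~\eqref{cr}, and put $\beta=\pr(\Po(\mu_r)\ge r)$. Fix $c$ with $c_r<c<\liminf np$. Since $x/\pi_r(x)\to\infty$ as $x\to\infty$, we have $\mu>\mu_r$, and hence $\pr(\Po(\mu)\ge r)>\beta$. Adding edges can only enlarge the core, so a.a.s.\ $N\ge\beta n$ and $pN\ge c_r\beta$. It remains to bound $\beta$ and $c_r\beta$.

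Let $f(x)=\pr(\Po(x)=r-1)$, so that $x\pi_r'(x)=(r-1)f(x)$. As in~\cite{JL,PVW}, we use the vanishing of the derivative of $x/\pi_r(x)$ at $\mu_r$. It gives $\pi_r(\mu_r)/f(\mu_r)=r-1$, and therefore
\[
c_r\beta=\frac{\mu_r}{\pi_r(\mu_r)}\big(\pi_r(\mu_r)-f(\mu_r)\big)=\Big(1-\frac1{r-1}\Big)\mu_r .
\]
The ratio
\[
\frac{\pi_r(x)}{f(x)}=\sum_{j\ge0}\frac{(r-1)!}{(r-1+j)!}\,x^j
\]
increases with $x$. At $x_0=r+2C\sqrt r$ it is at most $1/f(x_0)$, which by Stirling's formula is $(1+o(1))e^{2C^2}\sqrt{2\pi r}$ as $r\to\infty$. For large $r$ this is less than $r-1$, so $\mu_r>x_0$. Consequently, for large $r$, we have $c_r\beta\ge r+C\sqrt r$, and Chebyshev's inequality gives
\[
\beta\ge\pr\big(\Po(x_0)\ge r\big)\ge1-\frac{x_0}{4C^2r}\ge\frac12 .
\]
This proves Lemma~\ref{size}. \qed

\begin{thebibliography}{99}

\bibitem{A} M. Anastos, On a $k$-matching algorithm and finding $k$-factors in random graphs with minimum degree $k+1$ in linear time, arXiv:2107.03523 (2021).

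\bibitem{BKV} B. Bollob\'as, J. H. Kim, and J. Verstra\"ete, Regular subgraphs of random graphs, {\it Random Structures \& Algorithms} {\bf 29} (2006), 1--13.

\bibitem{CM} S. O. Chan and M. Molloy, $(k+1)$-cores have $k$-factors, {\it Combin. Probab. Comput.} {\bf 21} (2012), 882--896.

\bibitem{H} T. E. Harris, A lower bound for the critical probability in a certain percolation process, {\it Proc. Cambridge Philos. Soc.} {\bf 56} (1960), 13--20.

\bibitem{JL} S. Janson and M. J. Luczak, A simple solution to the $k$-core problem, {\it Random Structures \& Algorithms} {\bf 30} (2007), 50--62.

\bibitem{JLR} S. Janson, T. {\L}uczak, and A. Ruci\'nski, {\it Random Graphs}, Wiley, New York, 2000.

\bibitem{KLS} M. Krivelevich, E. Lubetzky, and B. Sudakov, Cores of random graphs are born Hamiltonian, {\it Proc. London Math. Soc.} {\bf 109} (2014), 161--188.

\bibitem{MMP} D. Mitsche, M. Molloy, and P. Pra{\l}at, $k$-regular subgraphs near the $k$-core threshold of a random graph, arXiv:1804.04173 (2018).

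\bibitem{PSW} B. Pittel, J. Spencer, and N. Wormald, Sudden emergence of a giant $k$-core in a random graph, {\it J. Combin. Theory Ser. B} {\bf 67} (1996), 111--151.

\bibitem{PVW} P. Pra{\l}at, J. Verstra\"ete, and N. Wormald, On the threshold for $k$-regular subgraphs of random graphs, {\it Combinatorica} {\bf 31} (2011), 565--581; arXiv:0706.1103.

\bibitem{T} W. T. Tutte, The factors of graphs, {\it Canad. J. Math.} {\bf 4} (1952), 314--328.

\end{thebibliography}
\end{document}
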